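\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\title{Bold Feynman diagrams with dressed vertices of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bold diagrammatic expansion expresses the self-energy of a Gibbs measure
through its interacting Green's function. Lin and Lindsey proved it for quartic
interactions, with only the propagator dressed. We treat every polynomial
interaction and also dress all vertices with at most $r$ legs, for any $r$. We
determine the coefficient of every diagram. It is the reciprocal of the symmetry
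factor times an explicit integer, essentially a signed count of non-crossing
families of edge cuts. For $r\le4$ this integer reproduces the classical skeleton
rules. For every $r\ge5$ it is unbounded, and deciding whether it is positive is
\#P-hard. When all cumulants are dressed, the coefficients are given by Crapo's
beta invariant. We also determine when the expansion describes the true
functional. For a confining classical action, it is an asymptotic series of that
functional if and only if the origin is the only global minimizer of the action.
It is Borel summable if the origin is the only critical point.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many-body perturbation theory computes the correlations of an interacting system
by expanding about a Gaussian one. In practice the Gaussian propagator is often
eliminated in favor of the interacting Green's function $G$. The self-energy
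$\Sigma$ then becomes a sum of `bold' skeleton diagrams, generated by the
Luttinger-Ward functional~\cite{LW}. Lin and Lindsey proved this expansion for
Gibbs measures with a quartic interaction~\cite[Theorem 4.12]{LL1}. Their proof
rests on the fact that each bare diagram has a unique skeleton. In~\cite{LL2} they
showed that the expansion is the asymptotic series of a functional defined
non-perturbatively.

The propagator is only the first object that one can dress. Dressing also the
vertices with at most $r$ legs leads to the $r$-th Legendre transform of the free
energy, often called the $r$PI effective action~\cite{DM,Berges}. The case $r=4$
underlies parquet methods. For larger $r$, subdiagrams overlap so badly that
skeletons are no longer unique, and diagrams survive that one would expect to
cancel. Two questions arise. What is the coefficient of a given diagram? And when
does the series describe the Gibbs measure?

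\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, answers the first question for every
$r\ge2$ and every polynomial interaction. A diagram $\Gamma$ enters with
coefficient $w_r(\Gamma)/S_\Gamma$, where $S_\Gamma$ is its symmetry factor and
$w_r(\Gamma)$ is the integer in Eq.~\eqref{eqn:weight}. The theorem of Lin and
Lindsey is the case where $r=2$ and the interaction is quartic.

We then ask whether $w_r$ can be reduced to a skeleton rule, and find a sharp
threshold. For $r\le4$ the weight lies in $\{-2,-1,0,1\}$ and can be read off from
the diagram (Theorem~\ref{thm:low}). For every $r\ge5$ it is unbounded, and
deciding whether it is positive is \#P-hard (Theorem~\ref{thm:hard}). If all
cumulants are dressed, the cancellations can be carried out completely, and the
coefficients are given by Crapo's beta invariant (Theorem~\ref{thm:beta}).

Theorem~\ref{thm:valid} answers the second question. The dressed data determine a
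classical action. If this action is confining, the series is asymptotic to the
exact functional if and only if the origin is its only global minimizer. If the
action has no other real critical point, the series is Borel summable to the exact
functional.

\subsection{Related works}

The transforms of order $r\le4$ go back to De Dominicis and Martin~\cite{DM}.
Vasil'ev, Kazanskii and Pis'mak derived equations for all orders in terms of
proper vertices~\cite{VKP1} and found the reducible part of the fourth
transform~\cite{VKP2}. Thus Theorem~\ref{thm:low} is known in substance, and we
include it as the other half of the threshold. Irreducibility properties were
studied rigorously by Cooper, Feldman and Rosen~\cite{CFR}. Carrington and Guo
computed the fifth transform through five loops and the sixth through six loops,
and observed that reducible diagrams survive~\cite{CG1,CG2}.

The closest earlier work is that of Pis'mak~\cite{Pismak}. He introduced a notion
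of reducibility adapted to vertices with any number of legs, and used it to obtain
an explicit expression for a sum of skeleton graphs at arbitrary $r$. The idea of
describing all the transforms at once is therefore not ours, and we have not
compared his description with ours term by term. To our knowledge,
Eq.~\eqref{eqn:weight} and Theorems~\ref{thm:hard}, \ref{thm:beta}
and~\ref{thm:valid} are new, apart from the part of Theorem~\ref{thm:valid}(i)
covered by~\cite{LL2}. Our cancellation argument is in the spirit of the
combinatorial treatments of the first Legendre transform in~\cite{Faris,JKM}. The
failure in Theorem~\ref{thm:valid}(iii) has the same source as Junk's
counterexamples for maximum entropy closures~\cite{Junk}, namely a small mass
placed far from the origin.

\subsection{Perspectives}

One would most like to have, at every order, a rule as simple as the one for
$r=2$. Theorem~\ref{thm:hard} excludes any rule that can be evaluated in
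polynomial time, unless all problems in \#P can be solved in polynomial time. On
the analytic side two points are left open. Our estimates are for fixed dimension.
Also, when the action has a unique global minimizer but further critical points,
we do not decide whether the asymptotic series is Borel summable.

\subsection{Outline}

Section~\ref{sec:prelim} defines the dressed vertices and the functional.
Section~\ref{sec:feynman} sets up the diagrams, and section~\ref{sec:bold} proves
the bold expansion. Section~\ref{sec:weights} evaluates the weights, and
section~\ref{sec:valid} compares the series with the exact functional. Three
technical proofs are deferred to the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For a symmetric $k$-tensor $t_k$ on $\RR^N$, let $t_k[x]$ be its contraction with
$k$ copies of $x$. Let $G$ be a real symmetric positive definite matrix, and let
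$\gamma_G$ be the centered Gaussian measure with covariance $G$. The Wick ordering
of a polynomial $T$ is $\wick{T}=\exp(-\frac12\nabla^TG\nabla)T$. The interaction
$U$ is an arbitrary real polynomial, which we write as
\[
U(x)=\sum_{k\ge0}\frac1{k!}\,\wick{u_k[x]},\qquad u_k=\int\nabla^kU\ud\gamma_G .
\]
We fix an integer $r\ge2$ and let $U_{\le r}$ be the sum of the terms with
$k\le r$.

\subsection{Dressed vertices and the functional $\Phi_r$}

Let $\mu$ be a probability measure with mean zero, covariance $G$ and cumulants
$\kappa_k$. Its \emph{amputated cumulants} are
$C_k=(G^{-1})^{\otimes k}\kappa_k$ for $k\ge3$. Its \emph{proper vertices} $V_k$
are defined recursively as follows. The tensor $C_k$ is the sum over all trees
with $k$ labeled legs and all degrees at least $3$, with $V_j$ placed at each
vertex of degree $j$ and $G$ on each internal edge. For $N=1$ this reads
$C_3=V_3$, $C_4=V_4+3V_3GV_3$, and so on.

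Prescribing mean zero, $G$ and $V=(V_3,\ldots,V_r)$ is the same as prescribing all
moments up to order $r$. For a polynomial $P$ of degree at most $r$, let $\mm(P)$
be the resulting value of $\int P\ud\mu$. With $H$ the differential entropy,
define
\begin{equation}\label{eqn:defF}
\mc F_r[G,V]=\sup_\mu\Big(H(\mu)-\int U\ud\mu\Big),\qquad
\Phi_r=2\mc F_r-\log\det(2\pi eG).
\end{equation}
The supremum is over probability densities with the prescribed moments for which
$U$ is integrable. The functional $\Phi_2$ is the Luttinger-Ward functional
of~\cite{LL2}.

Suppose that a measure $\mu\propto e^{-P-U}$ with $\deg P\le r$ has the prescribed
moments. The objective of any competitor is smaller than that of $\mu$ by its
Kullback-Leibler divergence from $\mu$. So $\mu$ is the unique maximizer, and
\begin{equation}\label{eqn:dual}
\mc F_r=\mm(P)+\log\int e^{-P-U}\ud x .
\end{equation}
Until section~\ref{sec:valid} we use Eq.~\eqref{eqn:dual} at the level of formal
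power series.

\section{Feynman diagrams}\label{sec:feynman}

\subsection{Diagrams and amplitudes}

A \emph{diagram} is a finite connected graph $\Gamma$ with at least two vertices.
Multiple edges are allowed. Self-loops are not, since Wick ordering absorbs them.
Given tensors $t=(t_1,t_2,\ldots)$, the amplitude $F_\Gamma[t]$ is obtained by
placing $t_k$ at each vertex of degree $k$ and $G$ on each edge, and contracting.
The symmetry factor $S_\Gamma$ is the number of automorphisms of $\Gamma$, viewed
as permutations of half-edges. Sums over $\Gamma$ run over isomorphism classes.

Put $T(x)=\sum_{k\ge1}t_k[x]/k!$. A graph on $\{1,\ldots,n\}$ is an array
$m=(m_{ab})_{a<b}$ of edge multiplicities. With $\nabla_a$ the gradient in
$x_a\in\RR^N$, let
\[
D^m=\prod_{a<b}\frac{(\nabla_a^TG\nabla_b)^{m_{ab}}}{m_{ab}!}.
\]
A diagram with $n$ vertices gives rise to $n!\prod m_{ab}!/S_\Gamma$ arrays. Hence
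for any function $f$ of diagrams,
\begin{equation}\label{eqn:labeled}
\sum_\Gamma f(\Gamma)\frac{F_\Gamma[t]}{S_\Gamma}
=\sum_{n\ge2}\frac1{n!}\sum_{m\ \mathrm{connected}}f(m)\,
D^m\prod_{a=1}^nT(x_a)\Big|_{x_1=\cdots=x_n=0}.
\end{equation}

Let $\mc T$ be either the class `con' of connected graphs or the class `tree' of
trees. Both contain the one-vertex graph. Define
\[
W_{\mc T}(y)=\sum_{n\ge1}\frac1{n!}\sum_{m\in\mc T}
D^m\prod_{a=1}^nT(x_a)\Big|_{x_1=\cdots=x_n=y}.
\]
By Wick's theorem and the linked cluster expansion,
$W_\con(y)=\log\int e^{\wick{T}(x+y)}\ud\gamma_G(x)$. Let
$\mu_t\propto e^{\wick{T}}\gamma_G$. Completing the square gives
\[
\log\int e^{j\cdot x}\ud\mu_t=\tfrac12j^TGj+W_\con(Gj)-W_\con(0).
\]
So $\mu_t$ has mean zero and covariance $G$ exactly when $\nabla^kW_\con(0)=0$ for
$k=1,2$, and then $C_k=\nabla^kW_\con(0)$ for $k\ge3$.

The class of trees plays the same role for the proper vertices. If $t_1=t_2=0$ and
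$t_k=V_k$ for $3\le k\le r$, then $\nabla^kW_\tree(0)$ vanishes for $k=1,2$ and
equals $C_k$ for $3\le k\le r$.

\subsection{Substitution}

We identify a set $X$ of vertices with the subgraph that it induces, and write
$\partial X$ for the number of edges with exactly one end in $X$. A partition
$\pi$ of the vertices of $\Gamma$ is \emph{$\mc T$-admissible} if it has at least
two blocks, and every block $B$ with more than one vertex satisfies $B\in\mc T$
and $\partial B\le r$. The diagram $\Gamma/\pi$ is obtained by shrinking each
block, with its internal edges, to a vertex. The next lemma takes care of all
symmetry factors.

\begin{lemma}\label{lem:subst}
Let $t'_k=\nabla^kW_{\mc T}(0)$ for $1\le k\le r$, and $t'_k=t_k$ for $k>r$. For
any function $f$ of diagrams,
\[
\sum_\Gamma f(\Gamma)\frac{F_\Gamma[t']}{S_\Gamma}
=\sum_\Gamma\Big(\sum_{\pi\ \mc T\text{-admissible}}f(\Gamma/\pi)\Big)
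\frac{F_\Gamma[t]}{S_\Gamma}.
\]
\end{lemma}
\begin{proof}
Write the left side as in Eq.~\eqref{eqn:labeled}, with vertices
$\alpha=1,\ldots,p$ and multiplicities $M$. The operator $D^M$ differentiates the
$\alpha$-th factor exactly $\deg\alpha$ times. We may therefore take this factor
to be $W_{\mc T}$ if $\deg\alpha\le r$, and $T$ otherwise.

Expanding $W_{\mc T}$ replaces $\alpha$ by a block $B_\alpha$ of $n_\alpha$
labeled vertices carrying a graph in $\mc T$, and replaces $\nabla_\alpha$ by
$\sum_{a\in B_\alpha}\nabla_a$. By the multinomial theorem,
$(\nabla_\alpha^TG\nabla_\beta)^{M_{\alpha\beta}}/M_{\alpha\beta}!$ becomes the
sum of $\prod(\nabla_a^TG\nabla_b)^{m_{ab}}/m_{ab}!$ over all ways of distributing
$M_{\alpha\beta}$ edges among the pairs in $B_\alpha\times B_\beta$. Finally,
summing over block sizes with the factor $1/(p!\prod n_\alpha!)$ is the same as
summing over unordered partitions of $\{1,\ldots,n\}$ with the factor $1/n!$. Each
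labeled diagram with an admissible partition arises exactly once.
\end{proof}

\subsection{Feynman rules for $\Phi_r$}\label{sec:formal}

Treat the entries of $V$ and the coefficients of $U$ as formal variables, and set
$t_k=-u_k$ for $k>r$. Since $\nabla^kW_\con(0)=t_k+O(t^2)$, there are unique power
series $t_1,\ldots,t_r$ without constant term for which $\mu_t$ has the prescribed
moments. Then $\mu_t\propto e^{-P-U}$ with
\[
P=\tfrac12x^TG^{-1}x-\sum_{k\le r}\frac1{k!}\wick{t_k[x]}-U_{\le r},
\]
and Eq.~\eqref{eqn:dual} defines $\mc F_r$ and $\Phi_r$ as formal series.

Call a vertex \emph{bold} if its degree is at most $r$, and let $b(\Gamma)$ be the
number of bold vertices. The $\mu_t$-average of $\sum_{k\le r}\wick{t_k[x]}/k!$ is
$\sum_{k\le r}t_k\cdot\partial W_\con(0)/\partial t_k$. This counts each diagram
of $W_\con(0)=\sum_\Gamma F_\Gamma[t]/S_\Gamma$ once for each bold vertex.
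Therefore
\begin{equation}\label{eqn:bare}
\frac12\Phi_r=-\mm(U_{\le r})+\sum_\Gamma\big(1-b(\Gamma)\big)
\frac{F_\Gamma[t]}{S_\Gamma}.
\end{equation}
It remains to eliminate the unknown series $t_1,\ldots,t_r$.

\section{Bold diagrams}\label{sec:bold}

\subsection{Bonds and weights}

A vertex set is \emph{cyclic} if it is connected and contains a cycle. A double
edge counts as a cycle. If $X$ is connected and has $\ell(X)$ independent cycles,
then
\begin{equation}\label{eqn:boundary}
\partial X=2+\sum_{v\in X}(\deg v-2)-2\ell(X).
\end{equation}

A \emph{bond} is a partition $\{X,X^c\}$ of the vertices into two nonempty
connected \emph{sides}. Its size is $\partial X$. It is \emph{small} if its size
is at most $r$, \emph{nontrivial} if neither side is a single vertex, and
\emph{cyclic} if both sides are cyclic. Two bonds \emph{cross} if each side of one
meets each side of the other. For a set $\mc B$ of bonds, put
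\[
\chi(\mc B)=\sum_{\mc L}(-1)^{|\mc L|},
\]
where $\mc L$ runs over the non-crossing subsets of $\mc B$, including the empty
one.

\begin{definition}
Let $\mathfrak F$ be the set of diagrams with all degrees at least $3$. The weight
of $\Gamma\in\mathfrak F$ is $w_r(\Gamma)=0$ if $\Gamma$ has a bold cut vertex.
Otherwise it is
\begin{equation}\label{eqn:weight}
w_r(\Gamma)=\chi\big(\{\text{small cyclic bonds of }\Gamma\}\big)
-\#\{v\text{ bold}:\ \Gamma-v\text{ is a tree}\}.
\end{equation}
\end{definition}

The last term concerns only finitely many diagrams, by Eq.~\eqref{eqn:boundary}.

\subsection{Motivating examples}

If $\mc B$ is empty, then $\chi(\mc B)=1$. If some bond of $\mc B$ crosses no
other, then adding or removing it reverses signs, and $\chi(\mc B)=0$. These two
cases make up the familiar skeleton rule.

Now let $r=4$, and consider the square with all four edges doubled. It has two
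cyclic bonds of size $4$, and they cross, so its weight is $1-2=-1$. For $N=1$,
$G=1$, $U=0$ and $V_3=0$, this diagram gives the last term in
\[
\tfrac12\Phi_4=-\tfrac1{48}V_4^2+\tfrac1{48}V_4^3-\tfrac1{128}V_4^4+\cdots .
\]

A worse overlap appears for $r\ge5$. Join a vertex $v$ of degree $4$ by double
edges to two non-adjacent vertices $v',v''$ of degree $r$. Then $\{v,v'\}$ and
$\{v,v''\}$ each have $r$ legs, while their union has $2r-4>r$. Either pair can be
absorbed into a dressed vertex, but not both. So the unique skeleton decomposition
of~\cite{LL1} has no analog here, and we use inclusion-exclusion in its place.

\subsection{Summing over contractions}

We first introduce the weights that go with the variables $C_k$. For any diagram,
let $\omega(\Gamma)=0$ if $\Gamma$ has a bold cut vertex, and let
$\omega(\Gamma)=-1$ if $\Gamma$ has just two vertices and they are bold. In all
other cases let
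\[
\omega(\Gamma)=\chi\big(\{\text{small nontrivial bonds of }\Gamma\}\big).
\]

\begin{lemma}\label{lem:ends}
If $\Gamma$ has no bold cut vertex, then
\begin{multline*}
\sum_{\pi\ \mc T\text{-admissible}}\omega(\Gamma/\pi)
=\chi\big(\{\text{small bonds with no side in }\mc T\}\big)\\
-\#\{v\text{ bold}:\ \Gamma-v\in\mc T\}.
\end{multline*}
\end{lemma}
\begin{proof}
If $\Gamma$ has two vertices, both sides equal $-1$ when these are bold and $1$
when they are not. Assume that there are at least three vertices.

A block with more than one vertex becomes a bold vertex of $\Gamma/\pi$. So $\pi$
contributes only if each such block has connected complement, and in that case
$\Gamma/\pi$ has no bold cut vertex. The partition with blocks $\{v\}$ and
$\Gamma-v$ is admissible exactly when $v$ is bold and $\Gamma-v\in\mc T$. It
contributes $-1$. These partitions give the last term.

For each remaining $\pi$, let $\mc M$ be its set of blocks with more than one
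vertex. Each of them is a side of a small nontrivial bond of $\Gamma$. Expand
$\omega(\Gamma/\pi)$ as a sum over non-crossing families of small nontrivial bonds
of $\Gamma/\pi$. Lift such a family to $\Gamma$ and adjoin the bonds $\{B,B^c\}$
with $B\in\mc M$. The result is a non-crossing family $\mc L$ of small nontrivial
bonds of $\Gamma$, and its sign in the expansion is $(-1)^{|\mc L|-|\mc M|}$. This
also holds if $\pi$ has two blocks: then $|\mc L|=1$, $|\mc M|=2$ and
$\omega(\Gamma/\pi)=-1$.

Call a side of a bond in $\mc L$ an \emph{end} if it is minimal under inclusion
among all such sides. The members of $\mc M$ are ends. Conversely, take any
non-crossing family $\mc L$ of small nontrivial bonds. Each end lies within one
side of every bond of $\mc L$, and distinct ends are disjoint. So any set $\mc M$
of ends in $\mc T$, completed by singletons, is an admissible partition $\pi$. The
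bonds of $\mc L$ with no side in $\mc M$ descend to nontrivial bonds of
$\Gamma/\pi$. This inverts the previous construction.

For fixed $\mc L$, the sum of $(-1)^{|\mc M|}$ over $\mc M$ is $1$ if no end lies
in $\mc T$, and $0$ otherwise. A connected subset of a member of $\mc T$ is again
in $\mc T$. Hence no end lies in $\mc T$ exactly when no side does. Finally, a
bond with no side in $\mc T$ is automatically nontrivial.
\end{proof}

\begin{lemma}\label{lem:con}
For every diagram, the sum of $\omega(\Gamma/\pi)$ over the con-admissible
partitions is $1-b(\Gamma)$.
\end{lemma}
\begin{proof}
If there is no bold cut vertex, apply Lemma~\ref{lem:ends}. Every side of a bond
is connected, and so is $\Gamma-v$ for every bold $v$.

Otherwise we use induction on the number of vertices. Let $v$ be a bold cut
vertex, and let $K_1,\ldots,K_p$ be the components of $\Gamma-v$. The block $B$
containing $v$ becomes a bold vertex of $\Gamma/\pi$. So $\pi$ contributes only if
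the nonempty set $B^c$ lies in a single $K_i$. By restriction, the admissible
partitions with $B^c\subset K_i$ correspond bijectively to the admissible
partitions of the diagram $\Gamma_i=K_i\cup\{v\}$, and the quotients agree. The
vertex $v$ is bold in each $\Gamma_i$. Hence the sum equals
$\sum_i(1-b(\Gamma_i))=-(b(\Gamma)-1)$.
\end{proof}

\begin{lemma}\label{lem:tree}
For $\Gamma\in\mathfrak F$, the sum of $\omega(\Gamma/\pi)$ over the
tree-admissible partitions is $w_r(\Gamma)$.
\end{lemma}
\begin{proof}
If there is no bold cut vertex, this is Lemma~\ref{lem:ends}. Suppose that $v$ is
a bold cut vertex. As above, in a contributing partition the block of $v$ contains
a whole component $K$ of $\Gamma-v$. Every vertex of $K$ has degree at least $3$
within $K\cup\{v\}$, so this block is not a tree. Hence the sum is zero.
\end{proof}

\subsection{Bold diagrammatic expansion}

For $\Gamma\in\mathfrak F$, let $\mathbf F_\Gamma$ be the amplitude with $G$ on
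the edges, $V_k$ at the vertices of degree $k\le r$, and $-u_k$ at the vertices of
degree $k>r$.

\begin{theorem}\label{thm:main}
For every $r\ge2$ and every polynomial interaction $U$, we have the equality of
formal power series
\begin{equation}\label{eqn:main}
\frac12\Phi_r[G,V]=-\mm(U_{\le r})
+\sum_{\Gamma\in\mathfrak F}w_r(\Gamma)\,\frac{\mathbf F_\Gamma}{S_\Gamma}.
\end{equation}
Moreover, let $A$ be positive definite. Let $\bar x$, $G$ and $V$ be the mean,
covariance and proper vertices of the measure proportional to
$e^{-\frac12x^TAx-\lambda U(x)}$, as formal series in $\lambda$. Then the
self-energy $\Sigma=A-G^{-1}$ and the vertices satisfy
\begin{equation}\label{eqn:dyson}
\Sigma=\frac{\partial\Phi_r}{\partial G},\qquad
\frac{\partial\Phi_r}{\partial V_k}=0\quad(3\le k\le r),
\end{equation}
where $\Phi_r$ is the series \eqref{eqn:main} for the interaction
$\lambda U(\bar x+\cdot\,)$, which is held fixed in the derivatives.
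\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:subst} and~\ref{lem:con}, the sum in Eq.~\eqref{eqn:bare}
equals $\sum_\Gamma\omega(\Gamma)F_\Gamma[t']/S_\Gamma$, where
\[
t'=(0,0,C_3,\ldots,C_r,-u_{r+1},-u_{r+2},\ldots).
\]
The same $t'$ arises in Lemma~\ref{lem:subst} from the class of trees and the
tensors $(0,0,V_3,\ldots,V_r,-u_{r+1},\ldots)$. Their amplitudes vanish outside
$\mathfrak F$. So Lemmas~\ref{lem:subst} and~\ref{lem:tree} give
Eq.~\eqref{eqn:main}.

Next vary $G$ and $V$ in Eq.~\eqref{eqn:dual}. The terms containing $\mathrm dP$
cancel, because $\mu_t$ has the prescribed moments. Hence
$\mathrm d\mc F_r=(\mathrm d\mm)(P)$. For the data in the statement, translation
by $\bar x$ and the uniqueness in section~\ref{sec:formal} show that
$P=\frac12x^TAx+\bar x^TAx$ up to a constant. Thus
$\mathrm d\mc F_r=\frac12\Tr[A\,\mathrm dG]$, and
$\mathrm d\Phi_r=\Tr[(A-G^{-1})\,\mathrm dG]$.
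\end{proof}

\begin{remark}
Take $r=2$ and $U=\frac18\sum v_{ij}x_i^2x_j^2$. Then
$\mm(U_{\le2})=\int U\ud\gamma_G$ gives the Hartree-Fock term. A bond of size at
most $2$ is cyclic by Eq.~\eqref{eqn:boundary}. So by Theorem~\ref{thm:low} below,
$w_2$ is the indicator of the diagrams that remain connected after any two edges
are removed. The operator $2\,\partial/\partial G$ opens one oriented edge in all
possible ways, and $u_4$ is the sum of the three ways of drawing an interaction
line at a vertex. By the orbit-stabilizer theorem, Eq.~\eqref{eqn:dyson} becomes
the sum over skeleton self-energy diagrams in~\cite[Theorem 4.12]{LL1}.
\end{remark}

\section{Evaluating the weights}\label{sec:weights}

\subsection{Skeleton rules for $r\le4$}

One cancellation holds at every order.

\begin{proposition}\label{prop:three}
If $\Gamma\in\mathfrak F$ has a cyclic bond of size at most $\min(r,3)$, then
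$w_r(\Gamma)=0$.
\end{proposition}
\begin{proof}
Let $\{X,Y\}$ be such a bond. Since $\Gamma$ has two disjoint cycles, no
$\Gamma-v$ is a tree. It suffices to show that $\chi(\mc B)=0$ for the set $\mc B$
of small cyclic bonds. We delete the bonds crossing $\{X,Y\}$ one at a time
without changing $\chi$. At the end $\{X,Y\}$ is uncrossed, so $\chi=0$.

Each side of a bond crossing $\{X,Y\}$ contains an edge from $X$ to $Y$. There are
at most three such edges, so some side contains exactly one. Among such sides of
the remaining crossing bonds, choose $Z$ with the fewest vertices. The sets
$Z_1=Z\cap X$ and $Z_2=Z\cap Y$ are connected and joined by a single edge. One of
them, say $Z_1$, is cyclic. Since $Y$ is connected, there is an edge from $Z_2$ to
$Z^c$. Hence $Z_1^c$ is cyclic and $\partial Z_1\le\partial Z$. So
$\{Z_1,Z_1^c\}\in\mc B$, and this bond has not been deleted because it does not
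cross $\{X,Y\}$.

Consider another remaining bond that does not cross $\{Z,Z^c\}$. It has a side
contained in $Z^c$ or properly contained in $Z$. In the second case the side lies
in $Z_1$ or in $Z_2$, by the minimality of $Z$. In both cases the bond does not
cross $\{Z_1,Z_1^c\}$. So adding or removing $\{Z_1,Z_1^c\}$ cancels all families
that contain $\{Z,Z^c\}$, and the latter bond can be deleted. (This last step is
the fold lemma for independence complexes~\cite{Engstrom}.)
\end{proof}

Call a diagram \emph{$r$-irreducible} if it has no small cyclic bond. A
\emph{ring} consists of $n\ge4$ \emph{beads} in cyclic order, with exactly two
edges between consecutive beads and no other edges between beads. Each bead is a
single vertex or a \emph{rung}. A rung is a pair of vertices joined by one edge,
each of which has one edge to each neighboring bead.

\begin{theorem}\label{thm:low}
Let $2\le r\le4$ and $\Gamma\in\mathfrak F$. Then $w_r(\Gamma)=1$ if $\Gamma$ is
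$r$-irreducible and $w_r(\Gamma)=0$ otherwise, with the following exceptions.
\begin{enumerate}
\item A diagram consisting of two bold vertices has weight $-1$.
\item For $r=4$, the three-vertex diagram with degrees $3,3,4$ has weight $0$.
\item For $r=4$, a ring with $n$ beads has weight $(-1)^{n-1}$, unless it is the
cube, which has weight $-2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:low}.

\subsection{The case $r\ge5$}

We use two theorems of Bez\'akov\'a, Galanis, Goldberg and \v Stefankovi\v c. For
a graph $J$ of maximum degree at most $3$, it is \#P-hard to decide whether
$\sum_I(-1)^{|I|}>0$, where $I$ runs over the independent sets of
$J$~\cite[Corollary 3]{BGGS1}. The same holds when $I$ runs over the matchings of
$J$~\cite[Theorem 2]{BGGS2}.

\begin{theorem}\label{thm:hard}
For each fixed $r\ge5$, the weight $w_r$ takes the value $(-2)^p$ for every
$p\ge1$, and deciding whether $w_r(\Gamma)>0$ is \#P-hard. Both statements hold
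for diagrams whose vertices are all bold and, if $r$ is even, all of even degree.
\end{theorem}

Such diagrams do not involve $U$. So for even $r\ge6$ the phenomenon already
occurs in the quartic model of~\cite{LL1}. The proof, in Appendix~\ref{app:hard},
realizes the above sums as weights.

\subsection{Dressing all cumulants}

Let $p_\Gamma(q)$ be the chromatic polynomial of a diagram with $n(\Gamma)$
vertices. Crapo's invariant $\beta(\Gamma)=(-1)^{n(\Gamma)}p_\Gamma'(1)$ is a
nonnegative integer, and it is positive exactly when $\Gamma$ has no cut
vertex~\cite{Crapo}.

\begin{theorem}\label{thm:beta}
Let $A$ be positive definite, and let $\mu\propto e^{-\frac12x^TAx-\lambda U}$
have covariance $G$ and amputated cumulants $C_k$. As formal series in $\lambda$,
\[
H(\mu)=\frac12\log\det(2\pi eG)
-\sum_{\Gamma\in\mathfrak F}(-1)^{n(\Gamma)}\beta(\Gamma)\,
\frac{F_\Gamma[C]}{S_\Gamma}.
\]
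\end{theorem}
\begin{proof}
After centering, $\mu=\mu_t$ for a polynomial $T=O(\lambda)$. Since
$C_k=O(\lambda^{k/\deg T})$, each order receives finitely many contributions. The
second moments of $\mu$ and $\gamma_G$ agree, so
\[
H(\mu)-H(\gamma_G)=W_\con(0)-\int\wick{T}\ud\mu
=\sum_\Gamma(1-n(\Gamma))\frac{F_\Gamma[t]}{S_\Gamma}.
\]
Classify all $q$-colorings of $\Gamma$ by their monochromatic components. This
gives $q^{n(\Gamma)}=q+\sum_\pi p_{\Gamma/\pi}(q)$, where $\pi$ runs over the
partitions into at least two connected blocks. Differentiating at $q=1$ yields
$1-n(\Gamma)=-\sum_\pi p'_{\Gamma/\pi}(1)$. Now apply Lemma~\ref{lem:subst}, whose
proof is unchanged for $r=\infty$, with $f(\Gamma)=-p_\Gamma'(1)$.
\end{proof}

For $N=1$ and $G=1$, the diagrams with at most three loops give
\[
H(\gamma_1)-H(\mu)=\tfrac1{12}\kappa_3^2+\tfrac1{48}\kappa_4^2
-\tfrac18\kappa_3^2\kappa_4+\big(\tfrac2{24}+\tfrac1{16}\big)\kappa_3^4+\cdots,
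\]
where the $2$ is $\beta(K_4)$. This is the known approximation of the
negentropy~\cite{Comon}.

\section{Non-perturbative validity}\label{sec:valid}

Fix $G$, $V$ and $U$. Adding a polynomial $Q$ of degree at most $r$ to $U$ changes
both the exact and the formal $\mc F_r$ by $-\mm(Q)$. So we may assume that all
monomials of $U$ have degree greater than $r$. The \emph{classical action} is
\[
\mc A(y)=\frac12y^TG^{-1}y-\sum_{k=3}^r\frac1{k!}V_k[y]+U(y).
\]
We call it \emph{confining} if its degree $d$ is at least $r$ and its homogeneous
part of degree $d$ is positive away from the origin.

We order the expansion by loops. That is, we replace $V_k$ by $\ve^{k-2}V_k$ and
$U$ by $U^\ve(x)=\ve^{-2}U(\ve x)$. Let $\mc F(\ve)$ be the resulting supremum in
Eq.~\eqref{eqn:defF}. Let $\hat{\mc F}$ be the formal series given by
Theorem~\ref{thm:main}, which is a series in $\hbar=\ve^2$. For $r=2$ and quartic
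$U$, the parameter $\hbar$ is the usual coupling constant.

\subsection{The multipliers}\label{sec:mult}

For a polynomial $R$ of degree at most $r$ with $R(0)=0$, put
\[
h_R(x)=\ve^{-2}\mc A(\ve x)+R(\ve x).
\]
In the variable $y=\ve x$, the weight $e^{-h_R}$ is $e^{-\mc A/\hbar-R}$. Its
$k$-th cumulant is formally a sum of connected graphs with $k$ legs, now with
self-loops allowed. The propagator is $\hbar G$, and the vertices come from
$-\mc A/\hbar$ (degree at least $3$) or from $-R$. A graph with $\ell$ loops and
$p$ vertices from $R$ has order $\hbar^{k-1+\ell+p}$. So for $1\le k\le r$ the
cumulant has the form
\begin{equation}\label{eqn:E}
\hbar^{k-1}\big(c_k+\hbar E_k(\hbar,R)\big).
\end{equation}
Here $c_k$ is the sum over trees with no vertex from $R$, and $\hbar^{k-1}c_k$ is
exactly the prescribed cumulant. The constraints therefore read $E(\hbar,R)=0$,
where $E=(E_1,\ldots,E_r)$.

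The function $E(0,R)$ is affine in $R$. Its linear part comes from trees with one
vertex from $R$. In such a tree with $k$ legs, this vertex has degree at most $k$,
with equality only if it is the only vertex. So the linear part is triangular and
invertible, and $E=0$ has a unique formal solution $\hat R(\hbar)$. By the
uniqueness in section~\ref{sec:formal}, the formal polynomial $P$ is
$h_{\hat R}-U^\ve$ up to a constant. In particular, for $r=2$ and even $U$,
$\hat R(\ve x)=\frac12x^T\Sigma x$ with $\Sigma$ the bold series for the
self-energy.

\subsection{The criterion}

\begin{theorem}\label{thm:valid}
Let $r\ge2$, and suppose that $\mc A$ is confining.
\begin{enumerate}
\item[(i)] Suppose that $\mc A(y)>0$ for all $y\ne0$. Then for small $\ve$ the
supremum $\mc F(\ve)$ is attained at a measure proportional to $e^{-h_R}$, and
$\hat{\mc F}$ and $\hat R$ are the asymptotic series of $\mc F$ and $R$.
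\item[(ii)] Suppose that $0$ is the only real critical point of $\mc A$. Then
$\hat{\mc F}$ and $\hat R$ are Borel summable in $\hbar$, and for small $\hbar>0$
their Borel sums are $\mc F$ and $R$.
\item[(iii)] Suppose that $\mc A(y_0)\le0$ for some $y_0\neq0$. Then
$\hat{\mc F}$ is not the asymptotic series of $\mc F$. Indeed, if $\mc F^*$ is any
partial sum of $\hat{\mc F}$ that includes the terms through order $\ve^{2r}$,
then $\mc F(\ve)-\mc F^*(\ve)\ge\ve^{2r}\log(1/\ve)$ for small $\ve$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (ii) is proved in Appendix~\ref{app:borel}. For the other parts, choose
$\delta>0$ so small that $\mc A(y)\ge c|y|^2$ for $|y|\le\delta$, with $c>0$. By
Laplace's method, integrals of polynomials against $e^{-h_R}$ over
$|x|\le\delta/\ve$ have their formal expansions as asymptotic series, uniformly
for bounded $R$.

Fix $M>2r$, and let $h=h_R$ with $R$ a sufficiently long partial sum of $\hat R$.
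Put $P=h-U^\ve$ and $Z=\int_{|x|\le\delta/\ve}e^{-h}\ud x$. Let $\nu$ be the
density equal to $e^{-h}/Z$ on $|x|\le\delta/\ve$ and to zero elsewhere. Then
$\nu$ has the prescribed moments up to errors $O(\ve^M)$, and $\mm(P)+\log Z$
agrees with $\hat{\mc F}$ up to $O(\ve^M)$. Moreover $\log Z$ is bounded, and
$\nu$ is bounded below on the unit ball, uniformly in $\ve$.

(i) The hypotheses give $\mc A(y)\ge c'(|y|^2+|y|^r)$ everywhere, with $c'>0$. So
for bounded $R$ the region $|x|>\delta/\ve$ contributes less than any power of
$\ve$. Consider
\[
f(Q)=\mm(P+Q)+\log\int e^{-h-Q}\ud x
\]
for polynomials $Q$ of degree at most $r$ with $Q(0)=0$ and coefficient norm
$|Q|\le\ve^r$. Such a $Q$ changes $R$ by a bounded amount. The gradient of $f$ is
the error in the moments, so $\nabla f(0)=O(\ve^M)$. The Hessian is the covariance
matrix of the monomials under the density proportional to $e^{-h-Q}$. It is
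bounded below by a positive constant, because this density is bounded below on the
unit ball.

Hence $f$ has an interior minimizer $Q=O(\ve^M)$. There the moments are exactly
the prescribed ones, and Eq.~\eqref{eqn:dual} gives
$\mc F(\ve)=f(Q)=f(0)+O(\ve^{2M})$. The maximizing measure is unique and $M$ is
arbitrary, so (i) follows.

(iii) We may take $y_0\neq0$ to be a global minimizer of $\mc A$, and
$\delta<|y_0|/2$. Let $B$ be the ball of volume one centered at $y_0/\ve$. Since
$\mc A(y_0)\le0$ and $\nabla\mc A(y_0)=0$, the function $h$ is bounded above on
$B$, uniformly in $\ve$. With $\theta=\ve^{2r}$, consider
\[
\rho=\nu+\theta\mathbf 1_B+g .
\]
Here $g$ is a polynomial of degree at most $r$ times the indicator of the unit
ball, chosen so that $\rho$ has mass one and exactly the prescribed moments. This
is possible because the Gram matrix of the monomials on the unit ball is
invertible. We have $\int g=-\theta$ and
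$\sup|g|=O(\ve^M+\theta\ve^{-r})=O(\ve^r)$. In particular $\rho\ge0$ for small
$\ve$. Now
\[
\mc F(\ve)\ge H(\rho)-\int U^\ve\rho
=\mm(P)+\log Z-\int\rho\log(\rho Ze^{h}).
\]
On the support of $\nu$, the inequality $\log(1+s)\le s$ bounds the last integral
by $\int g+\int g^2/\nu=O(\theta)$. On $B$ it is at most
$\theta\log\theta+O(\theta)$. Therefore
$\mc F(\ve)-\mc F^*(\ve)\ge2r\ve^{2r}\log(1/\ve)-O(\ve^{2r})$.
\end{proof}

The criterion already matters for the Luttinger-Ward functional itself. Take
$r=2$, $N=1$, $G=1$ and $U=-\frac g6y^3+\frac1{24}y^4$. Every bold diagram is
finite for every $g$. Yet the series is asymptotic to the functional if and only
if $g^2<3$. It is Borel summable for $g^2<8/3$.

\appendix

\section{Proof of Theorem \ref{thm:low} (Skeleton rules)}\label{app:low}

By Eq.~\eqref{eqn:boundary}, every tree $X$ has $\partial X\ge3$. A tree with
$\partial X\le4$ is a single vertex or a pair of adjacent vertices of degree $3$.
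A cut vertex of degree at most $4$ yields a bond of size at most $2$, which is
cyclic. So an $r$-irreducible diagram has no bold cut vertex, and
Eq.~\eqref{eqn:weight} gives weight $1$ apart from the first two exceptions.

By Proposition~\ref{prop:three}, it remains to treat $r=4$ when the smallest
cyclic bonds have size $4$. The argument follows the familiar analysis of crossing
minimum cuts. Every nonempty proper set $X$ now has $\partial X\ge3$, so a set
with $\partial X=4$ is connected.

A side $Z$ of a cyclic bond of size $4$ has no bridge. Indeed, a bridge would
split $Z$ into $Z_1$ and $Z_2$ with $Z_1$ cyclic. At least two edges join $Z_2$ to
$Z^c$, so $Z_1$ would be a side of a cyclic bond of size at most $3$.
Consequently, if two cyclic bonds of size $4$ cross, the four intersections of
their sides form a \emph{cyclic arrangement}. By this we mean a partition into
$n\geq4$ cyclically ordered parts, with exactly two edges between consecutive
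parts and none between other parts.

\emph{Nonzero weight forces a ring.} Suppose that $w_4(\Gamma)\ne0$. Then every
cyclic bond of size $4$ is crossed by another. Choose a cyclic arrangement
$P_1,\ldots,P_n$ with $n$ maximal. Each part is connected.

Suppose that $P_1$ is cyclic. Then $\{P_1,P_1^c\}$ is crossed, which gives a
cyclic arrangement $P',P'',Y'',Y'$ with $P_1=P'\cup P''$. If the two edges from
$P'$ to $Y'$ both end in $P_2$, or both end in $P_n$, then splitting $P_1$
contradicts the maximality of $n$. Otherwise the connected sets $Y'$ and $Y''$
both meet $P_2$ and $P_n$, and hence they both meet each of $P_2,\ldots,P_n$. This
gives at least $n-1\ge3$ edges between $Y'$ and $Y''$, a contradiction.

So every $P_i$ is a tree with $\partial P_i=4$. If it has two vertices, it is a
rung, since otherwise its edge would be a bridge of $P_i\cup P_{i+1}$. Thus
$\Gamma$ is a ring.

\emph{The weight of a ring.} Take any ring and a cyclic bond of minimum size,
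which is at most $4$. Neither side has a leaf, since moving a leaf across would
reduce the size. Suppose that the bond splits a rung. Then each vertex of the rung
has its other two neighbors on its own side, so the neighboring beads are split
rungs too. Continuing, all beads are split. Thus $n=4$ and the ring is the cube.
The cube has three cyclic bonds, which cross pairwise, so its weight is $-2$.

In every other ring, the cyclic bonds of size at most $4$ are therefore the
partitions into two arcs of at least two beads each. They correspond to the
diagonals of an $n$-gon. The non-crossing families of diagonals triangulate a
sphere of dimension $n-4$~\cite{Lee}, so $\chi=(-1)^{n-3}$. \endproof

\section{Proof of Theorem \ref{thm:hard} (Hardness)}\label{app:hard}

Let $J$ have maximum degree at most $3$. We may assume that it is nonempty and has
no isolated vertices. We construct $\Gamma$ in polynomial time with
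$w_r(\Gamma)=\sum_I(-1)^{|I|}$, where $I$ runs over the independent sets of $J$ if
$r\ge6$, and over its matchings if $r=5$. This proves the hardness. For $p$
disjoint triangles, both sums equal $(-2)^p$.

\emph{Subdivision.} Inserting three vertices into an edge $vv'$ changes the sign
of both sums (compare~\cite{Csorba}). For independent sets, the sum over the new
vertices is $0$ if both $v$ and $v'$ are chosen, and $-1$ otherwise. For
matchings, the sum over the four new edges is $-1$ if neither outer edge is used,
$0$ if exactly one is used, and $+1$ if both are used. So we may insert $6r$
vertices into every edge of $J$ without changing the sums, and we do so.

\emph{Pieces.} We use two kinds of pieces, each with distinguished vertices called
terminals.
\begin{itemize}
\item A \emph{cycle piece} with $\delta$ terminals, where $1\le\delta\le r/2$, is
a cycle through the terminals and, if $2\delta<r$, through one more vertex
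carrying $r-2\delta$ dangling half-edges. The cycle is \emph{marked}.
\item A \emph{corner}, used only for $r=5$, is the cube with one vertex deleted.
Its three vertices of degree two are terminals. Its three square faces are marked.
\end{itemize}
Terminals will be identified in pairs and so acquire degree $4$. By
Eq.~\eqref{eqn:boundary}, every marked cycle has $\partial=r$. Every other cyclic
subset of a piece has $\partial>r$. Indeed, such a subset lies in a corner. If it
has one independent cycle, it properly contains a face or contains the outer
hexagon, so $\partial>5$. If it has more, it is a union of two or three faces, and
$\partial=6$.

For $r\ge6$, give each vertex $v$ of $J$ a cycle piece with $\deg v$ terminals,
and glue terminals along the edges of $J$. For $r=5$, give each vertex of degree
$3$ a corner, whose faces represent the three incident edges. Give every other
edge a cycle piece, with one terminal for each end of degree $2$, and glue
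terminals at the vertices of degree $2$. In both cases, families of pairwise
disjoint marked cycles correspond bijectively to the sets $I$.

Let $X$ be a cyclic set in the glued graph. We claim that $\partial X\ge r$, with
equality only for marked cycles. Let $K$ be the connected graph whose vertices are
the pieces that meet $X$ and whose edges are the terminals in $X$.

If $K$ has a cycle, then, owing to the subdivision, this cycle passes through more
than $r$ pieces with two terminals. Each of them contributes at least one edge to
$\partial X$, so $\partial X>r$. If $K$ is a tree, then the intersections
$X_\alpha$ of $X$ with the pieces $\alpha\in K$ are connected, and one of them is
cyclic. Eq.~\eqref{eqn:boundary} gives
\[
\partial X-4=\sum_{\alpha\in K}(\partial X_\alpha-4).
\]
An $X_\alpha$ that is a tree contains a terminal. So it has
$\partial X_\alpha\ge4$, with equality only if it is that terminal alone. Since
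$r>4$, the claim follows.

\emph{The hub.} Let $q=r-2$. The hub has vertex set
$\mathbb Z_L\times\{1,\ldots,q\}$ with $L\ge3$. Each layer
$\{i\}\times\{1,\ldots,q\}$ is a complete graph, and each column
$\mathbb Z_L\times\{j\}$ is a cycle. Any partition of the hub into two sets with
at least two vertices each cuts at least $2q>r$ edges. This is clear if all
columns are split. Otherwise one of the sets, $X$, misses a column, and there are
three cases.
\begin{itemize}
\item If $X$ consists of $s$ vertices of one layer, the cut has size
$s(q-s)+2s\ge2q$.
\item If $X$ meets two layers and splits a column, the size is at least
$2(q-1)+2$.
\item If $X$ is a union of columns, the size is at least $3(q-1)\ge2q$.
\end{itemize}

Take $L$ large enough, and attach the dangling half-edges to distinct hub
vertices. If $r$ is even, the number of unused hub vertices is even, and we join
them in pairs by new edges. Call the result $\Gamma$. Its degrees lie between $3$
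and $r$, and they are even if $r$ is even.

The claim extends to cyclic sets with one hub vertex, because that vertex is a
leaf and removing it lowers $\partial$. It follows that $\Gamma$ is connected, has
no cut vertex, and stays connected when a marked cycle $Z$ is removed. Indeed, a
component of $\Gamma$, $\Gamma-v$ or $\Gamma-Z$ that missed the hub would give,
alone or together with $v$ or $Z$, a cyclic set with $\partial<r$ and at most one
hub vertex.

Every small bond has a side with at most one hub vertex. So the small cyclic bonds
are exactly the $\{Z,Z^c\}$ with $Z$ marked. Two of them cross exactly when the
marked cycles meet, and no $\Gamma-v$ is a tree. Hence
$w_r(\Gamma)=\sum_I(-1)^{|I|}$. \endproof

\section{Proof of Theorem \ref{thm:valid}(ii) (Borel summability)}
\label{app:borel}

For $f$ holomorphic on the disc $\operatorname{Re}\hbar^{-1}>c$, with asymptotic
series $\sum f_j\hbar^j$, put
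\[
M_n(f)=\sup\Big|\hbar^{-n}\Big(f-\sum_{j<n}f_j\hbar^j\Big)\Big|.
\]
We use the Nevanlinna-Sokal theorem~\cite{Sokal}. If $M_n(f)\le K^{n+1}n!$ for all
$n$, then $\sum f_js^j/j!$ converges near $0$ and continues analytically along
$\RR_+$ to a function $B$, and $f=\hbar^{-1}\int_0^\infty e^{-s/\hbar}B(s)\ud s$
on the disc.

\emph{Step 1: the integrals.} Let $p$ be a polynomial, and let $R$ range over a
bounded set of complex polynomials of degree at most $r$ with $R(0)=0$. By the
coarea formula,
\[
I_p(\hbar,R):=\hbar^{-N/2}\int p\,e^{-R-\mc A/\hbar}\ud y
=\hbar^{-N/2}\int_0^\infty e^{-s/\hbar}s^{N/2-1}a(s)\ud s,
\]
where $s^{N/2-1}a(s)$ is the integral of $p\,e^{-R}/|\nabla\mc A|$ over
$\{\mc A=s\}$. We claim that $a$ is holomorphic and at most exponentially growing
on a set $\{\operatorname{dist}(s,\RR_+)<\eta\}$, uniformly in $R$. There are
three ranges of $s$.
\begin{itemize}
\item Near $s=0$, use the analytic Morse lemma. It makes $a(s)$ the average of a
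holomorphic function over a sphere of radius $\sqrt{2s}$, and this average is even
in $\sqrt s$.
\item Near $s_0>0$, the level set is compact and regular. Transport it by the flow
of the analytic vector field $\nabla\mc A/|\nabla\mc A|^2$, which extends to small
complex times.
\item For large $|s|$, solve $\mc A(\tau\xi)=s$ for each unit vector $\xi$. Since
$\mc A$ is confining, $\tau$ is $s^{1/d}$ times a holomorphic function of
$s^{-1/d}$, uniformly in $\xi$. Then
$s^{N/2-1}a(s)=\int(pe^{-R})(\tau\xi)\,\tau^{N-1}\partial_s\tau\ud\xi$, and
$R(\tau\xi)=O(|s|)$ because $r\le d$.
\end{itemize}

If $N$ is odd, multiply $I_p$ by
$1=(\pi\hbar)^{-1/2}\int_0^\infty e^{-s/\hbar}s^{-1/2}\ud s$. This replaces $N$ by
$N+1$, and $a(s)$ by
$\pi^{-1/2}\int_0^1(1-\sigma)^{-1/2}\sigma^{N/2-1}a(s\sigma)\ud\sigma$, which has
the same properties. So we may assume that $N$ is even. Integrating by parts gives
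$I_p=\hbar^{-1}\int_0^\infty e^{-s/\hbar}B(s)\ud s$ with
$B=\partial_s^{N/2-1}(s^{N/2-1}a)$. After $n+1$ further integrations by parts, the
$n$-th remainder is
\[
\hbar^n\Big(B^{(n)}(0)+\int_0^\infty e^{-s/\hbar}B^{(n+1)}(s)\ud s\Big).
\]
Cauchy's estimates now give $M_n(I_p)\le K^{n+1}n!$ for suitable $c$ and $K$,
uniformly in $R$.

\emph{Step 2: the constraints.} Implicit function theorems for Borel summable
series are known; see, e.g., \cite{Nikolaev}. We give a direct argument. Let
$\mc N_{c,K}$ be the Banach space with norm $\|f\|=\sum_nM_n(f)/(n!\,K^n)$. It is
a Banach algebra, because $M_n(fg)\le\sum_{j\le n}M_j(f)M_{n-j}(g)$. Bounded
families in it have two further properties. First, $(f-f_0)/\hbar$ is bounded once
$K$ is doubled. Second, $\|f-f_0\|\to0$ uniformly as $c,K\to\infty$, since
$M_0(f-f_0)\le M_1(f)/c$.

Let $R$ range over a polydisc centered at $R_0=\hat R(0)$. The constant term of
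$I_1$ is positive and independent of $R$. So for large $c$ and $K$, the functions
$1/I_1$ and $\log I_1$ are bounded in $\mc N_{c,K}$. The same then holds for the
cumulants, and for the exact function $E(\hbar,R)$ defined by Eq.~\eqref{eqn:E}.
All of these are holomorphic in $R$. By section~\ref{sec:mult},
\[
E(\hbar,R)=\Lambda(R-R_0)+\tilde E(\hbar,R),
\]
where $\Lambda$ is invertible and $\tilde E(0,R)=0$. By enlarging $c$ and $K$, we
can make $\|\tilde E\|$ as small as we like on the polydisc.

Expand $\tilde E$ in its Taylor series about $R_0$. By Cauchy's estimates, this
series also converges for $\mc N_{c,K}$-valued $R$ in the polydisc of half the
radius, and $R\mapsto R_0-\Lambda^{-1}\tilde E(\hbar,R)$ is a contraction of that
polydisc. Its fixed point $R(\hbar)$ is real for $\hbar>0$ and satisfies the
constraints. It therefore gives the maximizer, and
\[
\mc F=\mm(h_R-U^\ve)+\log I_1(\hbar,R(\hbar)).
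\]
The first term is a polynomial in $\hbar$ and $R$. Hence $\mc F$ and $R$ belong to
$\mc N_{c,K}$. Their asymptotic series are $\hat{\mc F}$ and $\hat R$ by part (i),
and the Nevanlinna-Sokal theorem completes the proof. \endproof

\end{document}
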